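\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{ThmIntro}{Theorem}
\newtheorem{CorIntro}[ThmIntro]{Corollary}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bpr}{\noindent \textbf{Proof}: ~}
\newcommand{\epr}{~$\blacksquare$}

\title{Optimal $L^p$-compression functions and Poincar\'e inequalities for wreath products with $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $1<p<\infty$, we determine all the functions that bound from
below the compression of a Lipschitz map from $\Z\wr\Z$ to $L^p$. For
Hilbert space, they are the non-decreasing $\rho$ such that
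$\int_1^\infty\rho(t)^6t^{-5}dt<\infty$. In particular, the
compression exponent $2/3$ is not attained. We obtain a similar
description for all the iterates $(\cdots(\Z\wr\Z)\cdots)\wr\Z$. For
$p\leq2$ and $H$ amenable, we describe the compression functions of
$H\wr\Z$ in terms of those of $H$, and we decide when its exponent is
attained. The main tool is a Poincar\'e inequality for wreath
products that involves all scales at once.
\medskip

\noindent {\sl Mathematics Subject Classification:} Primary 20F65;
Secondary 46B85, 60G42.

\noindent {\sl Key words and Phrases:} Compression functions, wreath
products, Poincar\'e inequalities, martingale type and cotype.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{GK}, Guentner and Kaminker measured how well a finitely
generated group $G$ embeds into a Hilbert space by a single number.
Its $L^p$ version, the compression exponent $\alpha_p(G)$, is the
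supremum of those $a$ for which some Lipschitz map $F:G\to L^p$
satisfies $\|F(x)-F(y)\|\geq d(x,y)^a$. A central example has been the
wreath product $\Z\wr\Z$. After first estimates in \cite{AGS,SV}, it
was proved in \cite{ANP,NP1} that $\alpha_2(\Z\wr\Z)=2/3$, and in
\cite{NP2} that $\alpha_p(\Z\wr\Z)=\max\{p/(2p-1),2/3\}$.

Naor and Peres \cite[Section~10]{NP2} asked for which groups and which
$p$ the supremum is attained. For $1<p<\infty$, it is not attained for
non-abelian free groups \cite{Bou}, and it is attained for
$(\Z/2\Z)\wr\Z^2$ (see \cite{NP2}, and \cite{A+} for the behavior of
the constant as $p\to1$). To our knowledge, the question has remained
open for $\Z\wr\Z$, even when $p=2$. We answer it for this group and
for many other wreath products with $\Z$, by finding all their
compression functions.

We first fix some notation. Groups carry left-invariant word metrics
$d(x,y)=|x^{-1}y|$, and $L^p$ stands for the $L^p$-space of an
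arbitrary measure. The compression of a map $F$ from $G$ to a Banach
space is
$$\rho_F(t)=\inf\{\|F(x)-F(y)\|:\ d(x,y)\geq t\}.$$
A non-decreasing function $\rho:\R_+\to\R_+$ is called {\it
$p$-admissible} for $G$ if there are a Lipschitz map $F:G\to L^p$ and
a constant $C$ such that $\rho(t)\leq C\rho_F(Ct)+C$ for all $t$. Thus
$\alpha_p(G)$ is attained exactly when $t^{\alpha_p(G)}$ is
$p$-admissible. For a measurable function $f$ on $(1,\infty)$, we put
$$\|f\|_{(q)}=\left(\int_1^\infty|f(u)|^q\frac{du}{u}\right)^{1/q}.$$

\subsection*{The group $\Z\wr\Z$ and its iterates}

Let $G_1=\Z$ and $G_{k+1}=G_k\wr\Z$. Given $1<p<\infty$, set
\begin{equation}\label{parameters}
r=\min(p,2),\quad q=\max(p,2),\quad \theta=1-\frac1r,\quad
\beta_k=1+\theta+\cdots+\theta^{k-1}.
\end{equation}

\begin{ThmIntro}\label{main}\textnormal{(see Section~\ref{iterated})}
Let $k\geq2$, $1<p<\infty$ and $\alpha=1/\beta_k$. A non-decreasing
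function $\rho$ is $p$-admissible for $G_k$ if and only if
\begin{equation}\tag{$W$}
\int_1^\infty\left(\frac{\rho(t)}{t^\alpha}\right)^{q/(1-\alpha)}\frac{dt}{t}<\infty.
\end{equation}
\end{ThmIntro}

\begin{CorIntro}
For every $k\geq 2$ and every $1<p<\infty$, the exponent
$\alpha_p(G_k)=1/\beta_k$ is not attained.\epr
\end{CorIntro}

\noindent{\bf Comments on Condition $(W)$.}
\begin{itemize}
\item A function equal to $t^\alpha/(\log t)^\gamma$ for large $t$
satisfies $(W)$ if and only if $\gamma>(1-\alpha)/q$. So $\Z\wr\Z$
embeds into a Hilbert space with compression $t^{2/3}/(\log t)^\gamma$
if and only if $\gamma>1/6$.

\item For $p\geq2$ the exponent does not depend on $p$, but the class
of admissible functions does. For $\Z\wr\Z$, the critical value of
$\gamma$ is then $1/(3p)$.

\item The value of the exponent was known for $p=2$ \cite{NP1}, for
$k=2$ \cite{NP2}, and for $p\leq2$ \cite{BZ}.

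\item Condition $(W)$ plays the role that the condition
$\|\rho(u)/u\|_{(q)}<\infty$ plays for trees in Tessera's work
\cite{T1}.
\end{itemize}

\subsection*{Amenable lamp groups}

There is a standard way to embed $H\wr\Z$ into $L^p$, used in
\cite{NP1,T1,BZ}. One takes the $\ell^p$-sum of embeddings of the
lamps, together with a tree-like embedding that detects how far the
lamplighter has to travel. Brieussel and Zheng \cite[Section~7.2]{BZ}
showed that for $p\leq2$ this gives the right exponent. We prove that
it gives every admissible function.

\begin{ThmIntro}\label{general}\textnormal{(see Section~\ref{amenable})}
Let $H$ be an infinite, finitely generated amenable group and let
$1<p\leq2$. A non-decreasing function $\rho$ is $p$-admissible for
$H\wr\Z$ if and only if there are a function $\rho'$ that is
$p$-admissible for $H$, and a non-decreasing function $\varphi\geq 0$
with $\|\varphi(u)/u\|_{(2)}<\infty$, such that
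\begin{equation}\label{transfer}
\rho(ut)\leq\varphi(u)+u^{1/p}\rho'(t)\qquad\forall u,t\geq1.
\end{equation}
\end{ThmIntro}

\begin{CorIntro}\label{attained}\textnormal{(see Section~\ref{amenable})}
Let $H$ and $p$ be as in Theorem~\ref{general}, and put
$a=\alpha_p(H)$.
\begin{itemize}
\item[(i)] If $a\leq1/p$, then $\alpha_p(H\wr\Z)=a$ is attained if and
only if $\alpha_p(H)$ is attained.
\item[(ii)] If $a>1/p$, then $\alpha_p(H\wr\Z)=a/(a+1-1/p)$ is
attained if and only if some function $\rho'\geq1$ that is
$p$-admissible for $H$ satisfies
\begin{equation}\label{excess}
\int_1^\infty\left(\frac{t^a}{\rho'(t)}\right)^{2/(a-1/p)}\frac{dt}{t}<\infty.
\end{equation}
\end{itemize}
\end{CorIntro}

In case (ii), the group $H$ has to exceed its own exponent by an
unbounded factor. This is impossible when $a=1$, for instance when $H$
is polycyclic \cite{T1}.

\subsection*{A cumulated Poincar\'e inequality}

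The upper bounds of \cite{ANP,NP1,NP2,BZ} treat one scale at a time.
Such bounds cannot give $(W)$, since the Hilbert compression of
$\Z\wr\Z$ can be of order $t^{2/3}$ at any one prescribed scale
\cite[Section~7.4]{T1}. We need an inequality in which all the scales
are added up, a cumulated Poincar\'e inequality in the terminology of
\cite{T2}. Martingale type and cotype are recalled in
Section~\ref{prelim}.

\begin{ThmIntro}\label{poincare}\textnormal{(see Section~\ref{poincaresection})}
Let $X$ be a Banach space with martingale type $r>1$ and martingale
cotype $q<\infty$, both with constant $K$, and put $\theta=1-1/r$. Let
$H$ be an infinite finitely generated group, let $G=H\wr\Z$, and let
$\tau$ be the generator of $\Z$. Let $b:G\to X$ be a cocycle for a
linear isometric representation. Write $\rho_G$ for its compression,
and $\rho_H$ for that of its restriction to $H$. Then every measurable
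function $t:(1,\infty)\to\R_+$ satisfies
$$\left\|\frac{\rho_G\big(u\,t(u)/64\big)}{u}\right\|_{(q)}\leq
C\left(\|b(\tau)\|+\left\|\frac{\rho_H(t(u))}{u^\theta}\right\|_{(q)}\right),$$
where $C$ depends only on $r$, $q$ and $K$.
\end{ThmIntro}

As in the Markov convexity method of \cite{LNP}, we compare two
independent copies of a lamplighter who moves to the right and changes
lamps at random. Here a change of lamp may be a very long step, so it
must be counted as a martingale increment and not as a drift. For this
we use the forward and backward martingales of Lyons and Zheng
\cite{LZ}, which were applied to embeddings in \cite{NPSS,NP1}. The
new point is that the walk of each scale occasionally replays the
walks of the smaller scales. This lets us remove from the drift the
part that those scales have already detected, in the spirit of
\cite{KV}. The parts detected by the different scales are then
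controlled by the increments of a single bounded martingale.

\subsection*{Organization of the paper}

\begin{itemize}
\item Section~\ref{prelim} collects standard facts on wreath products,
martingales and cocycles.
\item Section~\ref{tools} contains our two tools. In
Section~\ref{singlescale} we construct maps adapted to one scale, and
in Section~\ref{poincaresection} we prove Theorem~\ref{poincare}.
\item In Section~\ref{applications} we deduce Theorems~\ref{main} and
\ref{general} and Corollary~\ref{attained}.
\end{itemize}

\section{Preliminaries on wreath products and cocycles}\label{prelim}

An element of $H\wr\Z$ is written $f\tau^n$, where $n\in\Z$ and
$f:\Z\to H$ has finite support, with the rule
$(\tau f\tau^{-1})(i)=f(i-1)$. We call $f(i)$ the lamp at the site
$i$. We identify $H$ with the configurations supported in $\{0\}$, and
we generate $H\wr\Z$ by $\tau$ and the generators of $H$. Right
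multiplication of $f\tau^n$ by $h\in H$ changes only the lamp $f(n)$.

For $x=f\tau^n$ and $y=f'\tau^{n'}$, let $\ell(x,y)$ be the diameter
of the set $\{n,n'\}\cup\{i: f(i)\neq f'(i)\}$. Then
\begin{equation}\label{metric}
\sum_id_H(f(i),f'(i))\leq d(x,y)\leq2\ell(x,y)+\sum_id_H(f(i),f'(i)).
\end{equation}
In particular, the inclusion of $H$ is isometric.

For a random vector $V$, we write $\|V\|_{L^s}=(\E\|V\|^s)^{1/s}$. Let
$1<r\leq2\leq q<\infty$. A Banach space $X$ has {\it martingale type
$r$ and martingale cotype $q$ with constant $K$} if every $X$-valued
martingale $M_0,\ldots,M_n$ satisfies
$$\|M_n-M_0\|_{L^r}^r\leq K^r\sum_{i=1}^n\|M_i-M_{i-1}\|_{L^r}^r,
\qquad\sum_{i=1}^n\|M_i-M_{i-1}\|_{L^q}^q\leq K^q\|M_n\|_{L^q}^q.$$
Closed subspaces of $L^p$ have these properties with $r$ and $q$ as in
(\ref{parameters}), and with $K$ depending only on $p$ \cite{Pi}.

A {\it cocycle} for a linear isometric representation $\pi$ of $G$ on
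$X$ is a map $b:G\to X$ such that $b(gg')=b(g)+\pi(g)b(g')$. It
satisfies
\begin{equation}\label{cocycle}
b(x^{-1}y)=\pi(x^{-1})\big(b(y)-b(x)\big),
\end{equation}
so that $\rho_b(t)=\inf\{\|b(g)\|:|g|\geq t\}$. The next lemma is the
averaging argument of Aharoni--Maurey--Mityagin and Gromov, extended
to $L^p$ in \cite{NP2}.

\begin{lem}\label{averaging}
Let $G$ be a finitely generated amenable group and let $F:G\to L^p$ be
$1$-Lipschitz. There is a $1$-Lipschitz cocycle $b$, with values in a
closed subspace of an $L^p$-space, such that $\rho_b\geq\rho_F$.
\end{lem}
\bpr Fix a right F\o lner sequence $(A_n)$ and a non-principal
ultrafilter $\omega$. On bounded functions $v:G\to L^p$, consider the
seminorm
$$\|v\|^p=\lim_\omega\frac1{|A_n|}\sum_{x\in A_n}\|v(x)\|^p.$$
The associated Banach space is a subspace of an ultraproduct of
$L^p$-spaces, hence of an $L^p$-space. The operators
$\pi(g)v(x)=v(xg)$ preserve the seminorm. The formula
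$b(g)(x)=F(xg)-F(x)$ defines a cocycle, and
$\rho_F(|g|)\leq\|b(g)\|\leq|g|$.\epr

\section{Tools to control compression in $H\wr\Z$}\label{tools}

\subsection{Maps adapted to one scale}\label{singlescale}

Following \cite{T1,T2}, we shall build embeddings as weighted sums of
maps, one for each dyadic scale. The next lemma provides these maps.

\begin{lem}\label{tent}
For every integer $m\geq0$, there is a $2$-Lipschitz map $\Phi_m$ from
$H\wr\Z$ to a Hilbert space such that
$$\ell(x,y)\geq2^{m+2}\quad\Longrightarrow\quad\|\Phi_m(x)-\Phi_m(y)\|\geq2^{m-1}.$$
\end{lem}
\bpr Put $L=2^m$ and $\chi(j)=\max(L-|j-L|,0)$. Take an orthonormal
family $e(\pm,i,g)$, indexed by a sign, an integer and a finitely
supported configuration on a half-line. Define
$$\Phi_m(f\tau^n)=\frac1{\sqrt L}\sum_{i\in\Z}\Big(\chi(n-i)\,e\big(-,i,f|_{(-\infty,i)}\big)
+\chi(i-n)\,e\big(+,i,f|_{(i,\infty)}\big)\Big).$$
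Since $\chi$ vanishes outside $(0,2L)$, this vector does not depend on
$f(n)$. Replacing $n$ by $n+1$ changes $4L$ of the coefficients, each
by $1/\sqrt L$. So $\Phi_m$ is $2$-Lipschitz.

Let $x=f\tau^n$ and $y=f'\tau^{n'}$. Suppose that the supports of
$\Phi_m(x)$ and $\Phi_m(y)$ share an index $(-,i,g)$ and an index
$(+,i',g')$. Then the interval $[i,i']$ contains $n$, $n'$ and every
site where $f\neq f'$, and $i'-i<4L$. Hence, if $\ell(x,y)\geq4L$, the
supports are disjoint for one of the two signs. As $\chi\geq L/2$ on
at least $L$ integers, we get $\|\Phi_m(x)-\Phi_m(y)\|\geq L/2$.\epr

\subsection{The Poincar\'e inequality}\label{poincaresection}

We keep the notation of Theorem~\ref{poincare}, and we denote the
representation by $\pi$.

\subsubsection*{Two martingale estimates}

\begin{defn}
A {\it twin pair} is a finitely valued random triple $\zeta=(J,x,y)$,
with $x,y\in G$, such that conditionally on $J$ the elements $x$ and
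$y$ are independent and have the same law. The {\it walk driven by
$\zeta$} is defined from independent copies $\zeta_i=(J_i,x_i,y_i)$,
$i\geq1$, by
$$W_1=\tau,\qquad W_{i+1}=W_i\,x_i^{-1}y_i\,\tau.$$
\end{defn}

\begin{lem}\label{type}
Let $(W_i)$ be the walk driven by a twin pair $\zeta=(J,x,y)$, and let
$f$ be an $X$-valued function. Put
$$\xi=\pi(x^{-1})\big(f(J,y)-f(J,x)\big),$$
and define $\xi_i$ from $\zeta_i$ in the same way. Then, for every
$n\geq0$,
\begin{align}
\Big\|\sum_{i=1}^n\pi(W_i)\xi_i\Big\|_{L^r}&\leq2Kn^{1/r}\|\xi\|_{L^r},\label{type1}\\
\Big\|\sum_{i=1}^n\pi(W_i)\E\xi\Big\|_{L^r}&\leq4Kn^{1/r}\|\xi\|_{L^r}.\label{type2}
\end{align}
\end{lem}
\bpr Subtracting a function of $J$ from $f$ does not change $\xi$, so
we may assume that $\E(f(J,x)\mid J)=0$. By Jensen's inequality, we
then have $\|f(J,x)\|_{L^r}\leq\|\xi\|_{L^r}$. The first sum equals
$M-M'$, where
$$M=\sum_{i=1}^n\pi(W_ix_i^{-1})f(J_i,y_i),\qquad
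M'=\sum_{i=1}^n\pi(W_ix_i^{-1})f(J_i,x_i).$$
The $i$-th term of $M$ is a function of $\zeta_1,\ldots,\zeta_i$. It
has mean zero given $\zeta_1,\ldots,\zeta_{i-1},J_i,x_i$. Martingale
type gives $\|M\|_{L^r}\leq Kn^{1/r}\|\xi\|_{L^r}$.

For $M'$, note that the inverse of $W_{n+1}^{-1}W_ix_i^{-1}$ is
$$y_i\tau\,(x_{i+1}^{-1}y_{i+1}\tau)\cdots(x_n^{-1}y_n\tau).$$
So the $i$-th term of $\pi(W_{n+1}^{-1})M'$ is a function of
$\zeta_i,\ldots,\zeta_n$, and it has mean zero given
$\zeta_{i+1},\ldots,\zeta_n,J_i,y_i$. Read from $i=n$ down to $i=1$,
these terms are martingale differences. Since $\pi$ is isometric,
$M'$ satisfies the same bound as $M$. This proves (\ref{type1}).

Finally, the vectors $\pi(W_i)(\xi_i-\E\xi)$ are martingale
differences of $L^r$-norm at most $2\|\xi\|_{L^r}$. Together with
(\ref{type1}), this gives (\ref{type2}).\epr

\begin{lem}\label{cotype}
Let $(J^m,x^m,y^m)$, $1\leq m\leq N$, be twin pairs, and put
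$g^m=(x^m)^{-1}y^m$. Starting from $w_0\in X$, define
\begin{equation}\label{wa}
w_m=\E\,\pi(g^m)w_{m-1},\qquad
a_m=\|\pi(y^m)w_{m-1}-\pi(x^m)w_{m-1}\|_{L^q}.
\end{equation}
Then $\big(\sum_ma_m^q\big)^{1/q}\leq2K\|w_0\|$.
\end{lem}
\bpr Take the pairs independent, and let
$V=\pi(g^N\cdots g^1)w_0$. Consider the martingale of conditional
expectations of $V$ obtained by revealing successively
$$(J^N,x^N),\quad y^N,\quad(J^{N-1},x^{N-1}),\quad y^{N-1},\quad\ldots,\quad y^1.$$
When $y^m$ is revealed, the increment is
$$\pi\big(g^N\cdots g^{m+1}(x^m)^{-1}\big)
\Big(\pi(y^m)w_{m-1}-\E\big(\pi(y^m)w_{m-1}\mid J^m\big)\Big).$$
Its $L^q$-norm is at least $a_m/2$, by the triangle inequality. Since
$\|V\|=\|w_0\|$, martingale cotype gives the result.\epr

\subsubsection*{A hierarchy of walks}

Fix $\Lambda>2$, depending only on $r$ and $K$, so large that
$\eta=(2/\Lambda)^\theta$ satisfies
\begin{equation}\label{Lambda}
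\frac{16K\eta}{1-\eta}\leq\frac12.
\end{equation}
Let $h_1,\ldots,h_N\in H$, and let $L_1,\ldots,L_N$ be integers with
$L_1\geq2$ and $L_{m+1}\geq\Lambda L_m$. For $1\leq j<m$, put
$$p_{m,j}=\frac{2^{-(m-j)}}{4L_j}.$$
By induction on $m$, we define the walk of level $m$ and a twin pair
$\zeta^m=(J^m,x^m,y^m)$.

\begin{itemize}
\item The {\it walk of level $m$} is driven by the following twin pair
$(J,x,y)$. For each $j<m$, with probability $p_{m,j}$, we take a copy
of $\zeta^j$ and set $(J,x,y)=((j,J^j),x^j,y^j)$. We call this a {\it
replay of level $j$}. With the remaining probability, we set $J=0$ and
choose each of $x$ and $y$ to be $1$ or $h_m$ by independent fair coin
tosses. We call this a {\it lamp step}.

\item To define $\zeta^m$, take two independent copies $W$ and $W'$ of
the walk of level $m$, and an independent uniform index
$J^m\in\{1,\ldots,L_m\}$. Set $x^m=W_{J^m}$ and $y^m=W'_{J^m}$.
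\end{itemize}

As before, we write $g^m=(x^m)^{-1}y^m$.

\begin{lem}\label{long}
The element $g^m$ is a lamp configuration supported in $(-2L_m,0]$.
With probability at least $1/64$, we have $|g^m|\geq L_m|h_m|/64$.
\end{lem}
\bpr We prove the first assertion by induction, with the convention
$L_0=1$. For the walk of level $m$,
\begin{equation}\label{position}
W_n=\Big(\prod_{i=1}^{n-1}\tau^i\,x_i^{-1}y_i\,\tau^{-i}\Big)\tau^n.
\end{equation}
The $i$-th factor is a configuration supported in $\{i\}$ for a lamp
step, and in $(i-2L_j,i]$ for a replay of level $j$. Hence
$W_n^{-1}W'_n$ is a configuration supported in $(-2L_{m-1}-n,0]$. For
$n\leq L_m$, this interval lies in $(-2L_m,0]$.

Call a site $s\geq1$ {\it clean} for $W$ if, for every $j<m$, no step
$i\in[s,s+2L_j)$ is a replay of level $j$. This event depends only on
the variables $J_i$, and its probability is at least
$$1-\sum_{j<m}2L_jp_{m,j}\geq\frac12.$$
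If $s<n$ is clean, then step $s$ is a lamp step, and no other factor
of (\ref{position}) affects the site $s$. The lamp of $W_n$ at $s$ is
then $1$ if the two coins of step $s$ agree, and $h_m^{\pm1}$
otherwise.

So, for $1\leq s<n$, with probability at least $1/8$, one of $W_n$ and
$W'_n$ has the lamp $1$ at $s$ and the other has the lamp
$h_m^{\pm1}$. Let $Z$ be the number of such sites when $n=J^m$. We
have $Z\leq L_m$ and
$$\E Z\geq\frac{\E J^m-1}{8}=\frac{L_m-1}{16}\geq\frac{L_m}{32}.$$
Therefore $Z\geq L_m/64$ with probability at least $1/64$. By
(\ref{metric}), $|g^m|\geq Z|h_m|$.\epr

\medskip

We now show that these long elements have short images. Put
$$d_m=\frac{\|b(g^m)\|_{L^r}}{L_m},\qquad\sigma_m=\frac{\|b(h_m)\|}{L_m^\theta}.$$

\begin{prop}\label{discrete}
We have $\|(d_m)\|_{\ell^q}\leq6K\|b(\tau)\|+8K\|(\sigma_m)\|_{\ell^q}$.
\end{prop}
\bpr Let $w_0=\pi(\tau^{-1})b(\tau)$, so that
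$b(g\tau)=b(g)+\pi(g\tau)w_0$ for all $g\in G$. Define $w_m$ and $a_m$
by (\ref{wa}), using the pairs $\zeta^m$. Fix $m$ and $n\leq L_m$. For
the walk of level $m$, the cocycle relation gives
$b(W_n)=A_n+B_n+D_n$, where
\begin{gather*}
A_n=\sum_{i=1}^{n-1}\pi(W_i)b(x_i^{-1}y_i),\qquad
B_n=\sum_{i=1}^n\pi(W_i)(w_0-w_{m-1}),\\
D_n=\sum_{i=1}^n\pi(W_i)w_{m-1}.
\end{gather*}

To estimate $A_n$, use (\ref{cocycle}) and apply (\ref{type1}) with
$f(J,x)=b(x)$. Separating the different kinds of steps, we get
$$\|A_n\|_{L^r}\leq2KL_m^{1/r}\Big(\|b(h_m)\|+\sum_{j<m}p_{m,j}^{1/r}L_jd_j\Big).$$

To estimate $B_n$, let $f(J,x)=-p_{m,j}^{-1}\pi(x)w_{j-1}$ on a replay
of level $j$, and let $f=0$ on a lamp step. On a replay of level $j$,
the corresponding vector is
$$\xi=p_{m,j}^{-1}\big(w_{j-1}-\pi(x^{-1}y)w_{j-1}\big).$$
Hence $\E\xi=\sum_{j<m}(w_{j-1}-w_j)=w_0-w_{m-1}$. Since $r\leq q$, we
also have $\|\xi\|_{L^r}\leq\sum_{j<m}p_{m,j}^{-\theta}a_j$. By
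(\ref{type2}),
$$\|B_n\|_{L^r}\leq4KL_m^{1/r}\sum_{j<m}p_{m,j}^{-\theta}a_j.$$

The vector $D_n$ need not be small, but it is close to its counterpart
$D'_n$ for the independent copy $W'$. Indeed, $J^m$ is uniform, so
H\"older's inequality gives
$$\|D'_n-D_n\|_{L^r}\leq\sum_{i=1}^{L_m}\|\pi(W'_i)w_{m-1}-\pi(W_i)w_{m-1}\|_{L^q}\leq L_ma_m.$$

None of the three bounds depends on $n$, and
$\|b(g^m)\|=\|b(W'_{J^m})-b(W_{J^m})\|$. Conditioning on $J^m$ and
dividing by $L_m$, we obtain
$$d_m\leq a_m+4K\sigma_m+\frac{4K}{L_m^\theta}\sum_{j<m}
\Big(p_{m,j}^{1/r}L_jd_j+2p_{m,j}^{-\theta}a_j\Big).$$
Now $p_{m,j}^{1/r}L_j\leq L_j^\theta$, and
$p_{m,j}^{-\theta}\leq2(2^{m-j}L_j)^\theta$ because $\theta\leq1/2$.
As $L_j\leq\Lambda^{-(m-j)}L_m$, it follows that
$$d_m\leq a_m+4K\sigma_m+16K\sum_{j<m}\eta^{m-j}(d_j+a_j).$$
We take $\ell^q$-norms of these finite sequences. By Young's
inequality and (\ref{Lambda}),
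$$\|d\|_{\ell^q}\leq\|a\|_{\ell^q}+4K\|\sigma\|_{\ell^q}
+\tfrac12\big(\|d\|_{\ell^q}+\|a\|_{\ell^q}\big).$$
Thus $\|d\|_{\ell^q}\leq3\|a\|_{\ell^q}+8K\|\sigma\|_{\ell^q}$, and
$\|a\|_{\ell^q}\leq2K\|b(\tau)\|$ by Lemma~\ref{cotype}.\epr

\medskip

\noindent{\bf Proof of Theorem~\ref{poincare}.} Let
$v\in(1,2\Lambda]$, and put $u_m=v(2\Lambda)^{m-1}$ and
$L_m=\lceil u_m\rceil$. Then $u_m\leq L_m\leq2u_m$, $L_1\geq2$ and
$L_{m+1}\geq\Lambda L_m$. Choose any $h_m\in H$ with
$|h_m|\geq t(u_m)$. By Lemma~\ref{long},
$$\frac{\rho_G\big(u_mt(u_m)/64\big)}{u_m}\leq\frac{64\,\E\|b(g^m)\|}{u_m}\leq128\,d_m.$$
Apply Proposition~\ref{discrete}, take the infimum over the $h_m$, and
let $N\to\infty$. This yields
$$\sum_{m\geq1}\left(\frac{\rho_G\big(u_mt(u_m)/64\big)}{u_m}\right)^q\leq
C'\|b(\tau)\|^q+C'\sum_{m\geq1}\left(\frac{\rho_H(t(u_m))}{u_m^\theta}\right)^q,$$
with $C'$ depending only on $K$ and $q$. It remains to integrate over
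$v\in(1,2\Lambda]$ with respect to $dv/v$.\epr

\section{Application to compression functions}\label{applications}

\subsection{Iterated wreath products}\label{iterated}

We use the parameters (\ref{parameters}), with $\beta_0=0$. They
satisfy
\begin{equation}\label{beta}
\beta_{j+1}=1+\theta\beta_j=\beta_j+\theta^j=r-(r-1)\theta^j.
\end{equation}
Theorem~\ref{main} will follow from two propositions. The first one
iterates Theorem~\ref{poincare}.

\begin{prop}\label{upper}
For every $k\geq1$ there are constants $0<c_k\leq1\leq C_k$, depending
on $p$, with the following property. If $b$ is a $1$-Lipschitz cocycle
of $G_k$ with values in a closed subspace of $L^p$, and if
$\sigma:(1,\infty)\to\R_+$ is measurable, then
$$\left\|\frac{\rho_b\big(c_k\sigma(u)u^{\beta_k}\big)}{u}\right\|_{(q)}\leq C_k\big(1+\|\sigma\|_{(q)}\big).$$
\end{prop}
\bpr For $k=1$, this follows from $\rho_b(t)\leq t+1$. Assume the
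statement for $k$. Apply Theorem~\ref{poincare} with $H=G_k$ and
$t(u)=c_k\sigma(u)u^{\theta\beta_k}$. By (\ref{beta}), its left-hand
side is the quantity we have to bound, with $c_{k+1}=c_k/64$. On the
right-hand side, substitute $v=u^\theta$ and put
$\tilde\sigma(v)=\sigma(v^{1/\theta})$. The induction hypothesis gives
$$\left\|\frac{\rho_H(t(u))}{u^\theta}\right\|_{(q)}
=\theta^{-1/q}\left\|\frac{\rho_H\big(c_k\tilde\sigma(v)v^{\beta_k}\big)}{v}\right\|_{(q)}
\leq\theta^{-1/q}C_k\big(1+\|\tilde\sigma\|_{(q)}\big).$$
Since $\|\tilde\sigma\|_{(q)}=\theta^{1/q}\|\sigma\|_{(q)}$, the
statement holds for $k+1$.\epr

\medskip

The second proposition provides the matching embeddings.

\begin{prop}\label{lower}
Let $k\geq2$ and $\varepsilon=\theta^{k-1}/2$. Let
$\delta:[1,\infty)\to(0,\infty)$ satisfy $\|\delta\|_{(q)}<\infty$ and
\begin{equation}\label{slow}
\delta(v)\geq\delta(u)\min(u/v,v/u)^\varepsilon\qquad\forall u,v\geq1.
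\end{equation}
There are a Lipschitz map $F:G_k\to L^p$ and a constant $C$ such that,
for all $u\geq1$ and $x,y\in G_k$,
$$\|F(x)-F(y)\|\leq u\delta(u)\quad\Longrightarrow\quad d(x,y)\leq Cu^{\beta_k}\delta(u).$$
\end{prop}
\bpr For $0\leq j\leq k-1$, we call $z\in\Z^j$ a node of depth $j$. To
$x\in G_k$ and such a node we attach an element $x_z\in G_{k-j}$: we
set $x_\emptyset=x$, and $x_{(z,i)}$ is the lamp of $x_z$ at the site
$i$. All but finitely many of the $x_z$ are trivial. Right
multiplication of $x$ by a generator changes at most one $x_z$ of each
depth, and multiplies it on the right by a generator.

Consider the arrays $v=(v_{z,m})$ of vectors in a Hilbert space,
indexed by nodes $z$ and integers $m\geq0$, with the norm
$$\|v\|^p=\begin{cases}
\sum_z\big(\sum_m\|v_{z,m}\|^2\big)^{p/2}&\text{if }p\leq2,\\[1mm]
\sum_m\big(\sum_z\|v_{z,m}\|^2\big)^{p/2}&\text{if }p\geq2.
\end{cases}$$
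This space is an $\ell^p$-sum of Hilbert spaces, so it embeds
isometrically into an $L^p$-space. In both cases, an array supported
on one node $z$ has norm $(\sum_m\|v_{z,m}\|^q)^{1/q}$, and every
array satisfies
\begin{equation}\label{column}
\|v\|^r\geq\sum_z\|v_{z,m}\|^r\qquad\forall m\geq0.
\end{equation}

Let $\delta_{j,m}=\delta(2^{m/\theta^j})$. By (\ref{slow}), the
finiteness of $\|\delta\|_{(q)}$ implies that
$\sum_m\delta_{j,m}^q<\infty$. For a node $z$ of depth $j\leq k-2$,
set
$$F(x)_{z,m}=\delta_{j,m}\big(\Phi_m(x_z)-\Phi_m(1)\big),$$
where $\Phi_m$ is the map of Lemma~\ref{tent} for $G_{k-j}$. For a
node of depth $k-1$, let $F(x)_{z,0}$ be the integer $x_z$ times a
fixed unit vector, and let $F(x)_{z,m}=0$ for $m\geq1$. By the above
remarks, $F$ is Lipschitz.

Suppose that $\|F(x)-F(y)\|\leq u\delta(u)$. Below, the constants
implicit in $\lesssim$ do not depend on $x$, $y$ or $u$. Let $n_j$ be
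the number of nodes of depth $j$ with $x_z\neq y_z$. For $j\leq k-2$,
write $\ell_z=\ell(x_z,y_z)$, and let $S_j$ be the sum of $\ell_z+1$
over these nodes. Then $n_0\leq1$ and $n_{j+1}\leq S_j$.

Fix $j\leq k-2$ and put $L=u^{\theta^j}$. If $2^m\geq L$, then
(\ref{slow}) and $\varepsilon/\theta^j\leq\theta/2$ give
$\delta_{j,m}\geq\delta(u)(L/2^m)^{\theta/2}$. By Lemma~\ref{tent} and
(\ref{column}), the number of nodes of depth $j$ with
$\ell_z\geq2^{m+2}$ is therefore at most
$$\left(\frac{2u\delta(u)}{2^m\delta_{j,m}}\right)^r\leq
\left(\frac{2u}{2^m}\right)^r\left(\frac{2^m}{L}\right)^{(r-1)/2}.$$
We treat the nodes with $\ell_z<8L$ together, and we group the others
according to the integer $m$ such that $2^{m+2}\leq\ell_z<2^{m+3}$.
This gives
$$S_j\lesssim n_jL+u^rL^{1-r}\sum_{2^m\geq L}\left(\frac{2^m}{L}\right)^{-(r-1)/2}
\lesssim n_ju^{\theta^j}+u^{\beta_{j+1}},$$
where we used (\ref{beta}). By induction,
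$n_{j+1}\leq S_j\lesssim u^{\beta_{j+1}}$ for all $j\leq k-2$.

At depth $k-1$, H\"older's inequality and (\ref{column}) give
$$\sum_{z\in\Z^{k-1}}|x_z-y_z|\leq n_{k-1}^\theta\,u\delta(u)\lesssim u^{\beta_k}\delta(u).$$
Iterating (\ref{metric}), we get
$$d(x,y)\leq2\sum_{j\leq k-2}S_j+\sum_{z\in\Z^{k-1}}|x_z-y_z|
\lesssim u^{\beta_{k-1}}+u^{\beta_k}\delta(u).$$
The second term dominates, because
$\delta(u)\geq\delta(1)u^{-\varepsilon}$ and
$\beta_k-\beta_{k-1}=2\varepsilon$.\epr

\medskip

\noindent{\bf Proof of Theorem~\ref{main}.} Write $\beta=\beta_k$ and
$\kappa=q/(1-\alpha)$. In both directions we use the change of
variables on $(0,\infty)^2$ given by
\begin{equation}\label{change}
t=\sigma u^\beta,\qquad s=\sigma u.
\end{equation}
It satisfies
$$u^{\beta-1}=\frac ts,\qquad\sigma^q=\left(\frac s{t^\alpha}\right)^\kappa,\qquad
\frac{ds}s\frac{dt}t=(\beta-1)\frac{d\sigma}\sigma\frac{du}u.$$

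{\it Condition $(W)$ is necessary.} The group $G_k$ is solvable, hence
amenable. By Lemma~\ref{averaging}, it suffices to prove $(W)$ for the
function $\rho(t)=\rho_b(c_kt)/(2C_k)$, where $b$ is as in
Proposition~\ref{upper}. This function satisfies $\rho(t)\leq t$ for
$t\geq1$, and
\begin{equation}\label{half}
\big\|\rho(\sigma(u)u^\beta)/u\big\|_{(q)}\leq\tfrac12\big(1+\|\sigma\|_{(q)}\big)
\end{equation}
for every measurable $\sigma\geq0$.

Enumerate the positive rationals. For $1<u\leq n$, let $\sigma_n(u)$
be the largest number $\sigma$ among the first $n$ of them such that
$\sigma u\leq\rho(\sigma u^\beta)$. If there is none, or if $u>n$, let
$\sigma_n(u)=0$. The norm $\|\sigma_n\|_{(q)}$ is finite, and it is at
most the left-hand side of (\ref{half}) for $\sigma_n$. So
$\|\sigma_n\|_{(q)}\leq1$. The functions $\sigma_n$ increase to a
function $\sigma^*$ with $\|\sigma^*\|_{(q)}\leq1$.

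Now let $t>1$ and $0<s<\rho(t)$, and define $u$ and $\sigma$ by
(\ref{change}). Then $u>1$ and $\sigma u<\rho(\sigma u^\beta)$. As
$\rho$ is non-decreasing, this inequality persists for rationals
slightly larger than $\sigma$. Hence $\sigma\leq\sigma^*(u)$, and
\begin{align*}
\frac1\kappa\int_1^\infty\left(\frac{\rho(t)}{t^\alpha}\right)^\kappa\frac{dt}t
&=\int_1^\infty\!\!\int_0^{\rho(t)}\left(\frac s{t^\alpha}\right)^\kappa\frac{ds}s\frac{dt}t\\
&\leq(\beta-1)\int_1^\infty\!\!\int_0^{\sigma^*(u)}\sigma^q\frac{d\sigma}\sigma\frac{du}u
\leq\frac{\beta-1}q.
\end{align*}

{\it Condition $(W)$ is sufficient.} Let $\rho$ satisfy $(W)$. We may
assume that $\rho\geq1$. For $n\geq0$, put $t_n=2^n$ and
$s_n=\rho(2t_n)$, and let the numbers $u_n$ and $\sigma_n$ correspond
to them under (\ref{change}). Since $\rho$ is non-decreasing, $(W)$
gives $\sum_n\sigma_n^q<\infty$. In particular $u_n\to\infty$. The
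function
$$\delta(u)=\Big(\sum_n\sigma_n^q\min(u/u_n,u_n/u)^{\varepsilon q}\Big)^{1/q}$$
is continuous and satisfies the hypotheses of Proposition~\ref{lower}.
Let $F$ and $C$ be given by that proposition.

For large $n$, we have $u_n\geq1$ and
$\delta(1)\leq t_n=\sigma_nu_n^\beta\leq\delta(u_n)u_n^\beta$. So
there is $u\in[1,u_n]$ with $u^\beta\delta(u)=t_n$, and then
$$u\delta(u)=t_nu^{1-\beta}\geq t_nu_n^{1-\beta}=s_n.$$
It follows that $\rho_F(2Ct_n)\geq s_n$. Thus
$\rho(t)\leq\rho_F(2Ct)$ on $[t_n,2t_n]$ for all large $n$, and $\rho$
is $p$-admissible.\epr

\subsection{Amenable lamp groups}\label{amenable}

Here $1<p\leq2$, so that $r=p$, $q=2$ and $\theta=1-1/p$. We write
$G=H\wr\Z$. The condition $\|\varphi(u)/u\|_{(2)}<\infty$ is preserved
when one adds a multiple of $u^{1/p}$ or a constant to $\varphi$.

\medskip

\noindent{\bf Proof of Theorem~\ref{general}.} Assume first that
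$\rho$ is $p$-admissible for $G$. This group is amenable, so
Lemma~\ref{averaging} provides a $1$-Lipschitz cocycle with
$\rho(t)\leq C_0\rho_G(C_0t)+C_0$. Its restriction to $H$ is a
Lipschitz map into $L^p$, so $\rho_H$ is $p$-admissible for $H$.

Let $C$ be the constant of Theorem~\ref{poincare}. For $1<u\leq n$,
let $t_n(u)$ be the largest integer $t\in[0,n]$ such that
\begin{equation}\label{gain}
\rho_G(ut/64)\geq2Cu^{1/p}\rho_H(t).
\end{equation}
Note that $t=0$ always qualifies. For $u>n$, let $t_n(u)=0$. The
function $E_n(u)=\rho_G(ut_n(u)/64)/u$ has finite norm, and
Theorem~\ref{poincare} gives
$\|E_n\|_{(2)}\leq C+\|E_n\|_{(2)}/2$. The $E_n$ therefore increase to
a function $E$ with $\|E\|_{(2)}\leq2C$. Whether or not an integer $t$
satisfies (\ref{gain}), we have
$$\rho_G(ut/64)\leq uE(u)+2Cu^{1/p}\rho_H(t).$$
This extends to real $t\geq0$, because
$\rho_H(t)=\rho_H(\lceil t\rceil)$. Apply it to all $v\in(u,2u)$ in
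place of $u$, and average with respect to $dv/v$. We obtain
$$\rho_G(ut/64)\leq\varphi_0(u)+4Cu^{1/p}\rho_H(t),\qquad
\varphi_0(u)=2\int_1^{2u}E(v)\,dv.$$
The function $\varphi_0$ is non-decreasing. Extending $E$ by zero, we
have $\varphi_0(u)/u=2\int_0^2E(uy)\,dy$, so
$\|\varphi_0(u)/u\|_{(2)}\leq4\|E\|_{(2)}$ by Minkowski's inequality.
Hence (\ref{transfer}) holds with $\varphi=C_0\varphi_0+C_0$ and
$\rho'(t)=4CC_0\rho_H(64C_0t)$.

Conversely, assume (\ref{transfer}). After enlarging $\varphi$, we may
suppose that $\rho\leq\varphi$ on $[1,\infty)$, and that
$$\rho(ut)\leq\varphi(u)+u^{1/p}\rho_{F_H}(C_1t)\qquad\forall u,t\geq1,$$
for some $C_1\geq1$ and some Lipschitz map $F_H:H\to L^p$ with
$F_H(1)=0$. Define
$$\Psi(f\tau^n)=\big(F_H(f(i))\big)_{i\in\Z},\qquad
\Phi(x)=\Big(2^{-m}\varphi(2^{m+4})\big(\Phi_m(x)-\Phi_m(1)\big)\Big)_{m\geq0},$$
with values in an $\ell^p$-sum and an $\ell^2$-sum respectively. Both
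maps are Lipschitz, so $F=\Psi\oplus\Phi$ is a Lipschitz map into an
$L^p$-space.

Let $x=f\tau^n$ and $y=f'\tau^{n'}$. Put $\ell=\ell(x,y)$,
$t_i=d_H(f(i),f'(i))$ and $T=\sum_it_i$. When $\ell\geq4$, apply
Lemma~\ref{tent} with $2^{m+2}\leq\ell<2^{m+3}$. In all cases, we get
$$\varphi(2\ell+2)\leq2\|\Phi(x)-\Phi(y)\|+\varphi(8).$$
If $T<C_1(2\ell+2)$, then $d(x,y)\leq4C_1(\ell+1)$ by (\ref{metric}),
and so $\rho(d(x,y)/4C_1)\leq\varphi(2\ell+2)$.

Otherwise $d(x,y)\leq2T$. At most $\ell+1$ of the $t_i$ are non-zero,
so those that are at least $T/(2\ell+2)$ have sum at least $T/2$.
Among them, let $t$ be one that minimizes $\rho_{F_H}(t)^p/t$, and put
$u=T/t$. Then $t\geq C_1$, $1\leq u\leq2\ell+2$, and
$$\|\Psi(x)-\Psi(y)\|^p\geq\sum_i\rho_{F_H}(t_i)^p\geq\frac u2\,\rho_{F_H}(t)^p.$$
Thus $\rho(T/C_1)\leq\varphi(2\ell+2)+2\|\Psi(x)-\Psi(y)\|$. In both
cases,
$$\rho\big(d(x,y)/4C_1\big)\leq4\|F(x)-F(y)\|+\varphi(8),$$
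and $\rho$ is $p$-admissible for $G$.\epr

\medskip

\noindent{\bf Proof of Corollary~\ref{attained}.} For the moment, let
$a\geq0$ be arbitrary. If $a\leq1/p$, then $(ut)^a\leq u^{1/p}t^a$ for
$u\geq 1$. By Theorem~\ref{general} and the isometric inclusion
$H\subset G$, the function $t^a$ is then $p$-admissible for $G$ if and
only if it is so for $H$.

If $a>1/p$, put $a'=a/(a+\theta)$. The map $a\mapsto a'$ is an
increasing bijection from $(1/p,\infty)$ onto $(1/p,1)$. We claim that
$t^{a'}$ is $p$-admissible for $G$ if and only if some $\rho'\geq1$
that is $p$-admissible for $H$ satisfies (\ref{excess}). For a
non-decreasing $\rho'\geq 1$, condition (\ref{excess}) implies
$t^a=O(\rho'(t))$, and it holds whenever $t^{a_1}=O(\rho'(t))$ for
some $a_1>a$. So the claim and the first paragraph yield both the
values of the exponents and the criteria for attainment.

To prove the claim, put $D(u,t)=(ut)^{a'}/u$, and let $\mu$ be the
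measure $D^2\frac{du}u\frac{dt}t$. Given $\rho'\geq1$ and $A>0$,
consider
$$R_A=\big\{(u,t):\ u>0,\ t\geq1,\ (ut)^{a'}>Au^{1/p}\rho'(t)\big\}.$$
For fixed $t$, this is the half-line
$u>(A\rho'(t)/t^{a'})^{1/(a'-1/p)}$. We integrate in $u$, using the
identities
$$\frac{1-a'}{a'-1/p}=\frac1{a-1/p},\qquad\frac{a'\theta}{1-a'}=a.$$
This shows that $\mu(R_A)$ is a positive constant times the integral
in (\ref{excess}).

Suppose that $t^{a'}$ satisfies (\ref{transfer}). Adding a constant to
$\rho'$ and taking $u=1$, we may assume that $\rho'(t)\geq t^{a'}$ and
$\rho'\geq1$. Then $u>1$ on $R_2$, and (\ref{transfer}) gives
$D\leq2\varphi(u)/u$ there. Integrating first in $t$, we find
$$\mu(R_2)\leq\frac2{a'}\,\|\varphi(u)/u\|_{(2)}^2<\infty.$$

Conversely, suppose that $\rho'$ satisfies (\ref{excess}). For
$u\geq1$, let
$$\varphi(u)=\sup\big\{(ut)^{a'}:\ 1\leq t\leq2\ \text{ or }\ (u,t)\in R_2\big\}.$$
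This function is non-decreasing, and
$(ut)^{a'}\leq\varphi(u)+2u^{1/p}\rho'(t)$ for all $u,t\geq1$. If
$(u,t)\in R_2$ and $t\geq2$, then the segment $\{u\}\times[t/2,t]$
lies in $R_1$, and $D\geq D(u,t)/2$ on it. Hence
$$\left(\frac{\varphi(u)}u\right)^2\leq4u^{2a'-2}
+\frac4{\log2}\int_{\{t:\,(u,t)\in R_1\}}D(u,t)^2\,\frac{dt}t.$$
Since $\mu(R_1)<\infty$, we get $\|\varphi(u)/u\|_{(2)}<\infty$. Being
monotone, $\varphi$ is then finite everywhere, and
Theorem~\ref{general} applies.\epr

\end{document}
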